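# Soliton resolution for small solutions of the discrete NLS without assuming the Fermi golden rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small $\ell^2$ solutions of the discrete NLS on $\mathbb Z$ with a decaying potential. For two eigenvalues we prove soliton resolution with no Fermi golden rule hypothesis. For any number of eigenvalues we prove soliton resolution for an open dense set of potentials, with the nonlinearity fixed, and we list all final states. On that set this proves Maeda's conjecture that there are no small three-mode quasi-periodic solutions.

## 1. Introduction

Consider
$$
i\partial_tu=Hu+g(u),\qquad H=-\Delta+V,\qquad g(u)=\beta(|u|^2)u,\qquad u:\mathbb R\times\mathbb Z\to\mathbb C. \tag{1.1}
$$
Throughout, $\beta(x)=\sum_{k\ge p}\beta_kx^k$ is a fixed real power series, convergent near $0$, with $p\ge3$ and $\beta_p\neq0$. This includes $g(u)=|u|^6u$ and all nonlinearities of [M2].

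We write $(f,h)=\sum f\bar h$, $\|f\|=\|f\|_{\ell^2}$ and $\|f\|_{\ell^{q,\sigma}}=\|\langle n\rangle^\sigma f\|_{\ell^q}$. Small solutions are global and conserve
$$
M(u)=\|u\|^2,\qquad E(u)=(Hu,u)+\sum_n\int_0^{|u(n)|^2}\beta(x)\,dx .
$$

Potentials are real and belong to $\ell^{1,1}$. Let $\mathcal V$ be the set of those for which $0$ and $4$ are not resonances, meaning that $Hu=0$ and $Hu=4u$ have no nonzero bounded solution. The essential spectrum of $H$ is $[0,4]$. There are finitely many eigenvalues $e_1<\dots<e_N$, all simple and outside $[0,4]$, with real normalized eigenfunctions $\phi_j$. Call a pair $\{j,l\}$ *nonresonant* if $e_j+k(e_l-e_j)\notin[0,4]$ for all $k\in\mathbb Z$, and *resonant* otherwise.

### Previous results

The best results I know for $V\in\mathcal V$ are the following.

* **$N=1$.** Small bound states are asymptotically stable (Cuccagna–Tarulli [CT], Kevrekidis–Pelinovsky–Stefanov [KPS]). Mizumachi–Pelinovsky [MP] treat slightly lower powers with more localized data.
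* **$N=2$, nonresonant.** For $g=|u|^6u$, every small solution is asymptotically a quasi-periodic solution plus radiation (Maeda [M1]).
* **$N=2$, resonant.** Suppose that
$$
e_1+k(e_2-e_1)\notin\{0,4\}\quad\text{for all }k\in\mathbb Z, \tag{1.2}
$$
and that a Fermi golden rule (FGR) coefficient is nonzero. Then every small solution is asymptotically one bound state plus radiation (Maeda [M2]). The FGR is an assumption there.
* **$N\ge3$.** This case is left open in [M1, M2]. Both papers conjecture that there are no three-mode quasi-periodic solutions.

The continuum results of Cuccagna–Maeda [CM1, CM2, CM3] allow many eigenvalues but also assume the FGR. The genericity results in [BC, CM2] vary the nonlinearity, so they do not apply to a prescribed one.

### New results

For $z\in\mathbb C^N$ put $I=I(z)=(|z_j|^2)_j$, and for $\theta\in\mathbb R^N$ put $e^{i\theta}z=(e^{i\theta_j}z_j)_j$. Let $X$ be the space with norm $\|e^{b|n|}f\|$, where $b>0$ is small.

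**Definition.** A potential $V$ has the *resolution property* if there are a ball $B\subset\mathbb C^N$ centered at $0$, a set $\mathcal Z\subset B$, and real-analytic maps
$$
\Phi(z)=\sum_jz_j\phi_j+O(|z|^7)\in X,\qquad \varpi(I)=(e_1,\dots,e_N)+O(|I|^3)\in\mathbb R^N
$$
with the following properties.

**(R1)** The set $\mathcal Z$ is invariant under $z\mapsto e^{i\theta}z$ and contains the coordinate axes in $B$. Its points have at most two nonzero coordinates. For $z\in\mathcal Z$, the function $\Phi(e^{-it\varpi(I)}z)$ solves (1.1) exactly.

**(R2)** For every solution with $\|u(0)\|$ sufficiently small there are $\rho\in\mathcal Z\cap[0,\infty)^N$, $\theta\in C^1([0,\infty);\mathbb R^N)$ and $\eta_+\in\ell^2$ such that, as $t\to\infty$,
$$
\|u(t)-\Phi(e^{-i\theta(t)}\rho)-e^{it\Delta}\eta_+\|\to0,\qquad \dot\theta(t)\to\varpi(I(\rho)).
$$
Moreover, $|\rho|+\|\eta_+\|\lesssim\|u(0)\|$.

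Points on the axes give the usual nonlinear bound states. The other points of $\mathcal Z$ give two-frequency solutions.

**Theorem A.** *Every $V\in\mathcal V$ with $N=2$ that satisfies (1.2) has the resolution property. No Fermi golden rule is needed.*

**Theorem B.** *For each $\beta$ there is an open dense set $\mathcal G\subset\ell^{1,1}$ such that every $V\in\mathcal G$ has the resolution property, whatever its number of eigenvalues. For $V\in\mathcal G$, the set $\mathcal Z$ is exactly the union in $B$ of the coordinate axes and the coordinate planes of the nonresonant pairs.*

In particular, the conclusion of [M2] holds for generic potentials with two resonant eigenvalues.

**Corollary C.** *Let $V\in\mathcal G$. Every small solution that is almost periodic in time with values in $\ell^2$ is a bound state or a two-frequency solution of a nonresonant pair. Thus there are no small three-mode quasi-periodic solutions.*

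Indeed, take $t_k\to\infty$ with $u(t_k)\to u(0)$. Since $e^{it\Delta}\eta_+\rightharpoonup0$, (R2) gives $u(0)\in\Phi(\mathcal Z)$.

The two-frequency states cannot be omitted from Theorem A, even in the resonant case.

**Proposition D.** *For $g=|u|^6u$ there is a finitely supported $V\in\mathcal V$ with two eigenvalues, resonant and satisfying (1.2), for which $\mathcal Z$ contains arbitrarily small points with $z_1z_2\ne0$.*

As in [M1, M2], we do not treat cubic or quintic terms, or harmonics at the band edges. For $N\ge3$ the result does not cover every potential. An explicit sufficient condition is given in Theorem 4.

### Method

Radiation damping goes back to Sigal [S] and Soffer–Weinstein [SW]. Our profile combines the convergent two-mode expansion of [M1] with the refined profiles and coordinates of [CM2]. There are three new ingredients.

1. We solve the resonant harmonics to all orders, up to a defect supported on two lattice sites. Mass conservation forces this defect to be square integrable in time, however degenerate it is.
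2. Mass and energy determine the limiting amplitudes, so no symplectic normal form is needed.
3. We perturb $V$ by a geometric tail $s^n$. The variation of a suitable FGR coefficient is rational in $s$, and we exhibit a pole with nonzero residue.

## 2. Linear facts

Let $P_c$ be the projection onto the continuous subspace of $H$, and let $Y=\operatorname{span}\{\delta_0,\delta_1\}$. We use three known facts.

**(L1)** The set $\mathcal V$ is open and dense in $\ell^{1,1}$, and $N$ is locally constant on it. This is Jost theory [T, Ch. 10], [CT, §5]. The Jost Wronskians at the two edges are nontrivial analytic functions of $V$ whose zeros form the complement of $\mathcal V$, and Rouché's theorem counts the eigenvalues.

**(L2)** For $\tau\in(0,4)$ all solutions of $H\psi=\tau\psi$ are bounded. The spectrum of $H$ on $P_c\ell^2$ is absolutely continuous. Its spectral density on $Y$ is a continuous, positive definite $2\times2$ matrix $\varrho(\tau)$ on $(0,4)$. Indeed, by the eigenfunction expansion, $\varrho$ is a positive multiple of $\sum_\pm v_\pm v_\pm^*$, where $v_\pm$ are the restrictions to $\{0,1\}$ of the two linearly independent Jost solutions. Since $V$ is trace class, $e^{-it\Delta}e^{-itH}P_c$ converges strongly as $t\to\infty$.

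**(L3)** Let $V\in\mathcal V$ and $\mathcal S=L^\infty_t\ell^2\cap L^6_t\ell^\infty\cap L^2_t\ell^{2,-2}$. If $\eta=P_c\eta$ and $i\dot\eta=H\eta+P_c(F_1+F_2)$, then on any interval $[t_0,t_1]$,
$$
\|\eta\|_{\mathcal S}\lesssim\|\eta(t_0)\|+\|F_1\|_{L^1\ell^2}+\|F_2\|_{L^2\ell^{2,2}} .
$$
This follows from [CT, Lemmas 3.1–3.5] and Minkowski's inequality.

The next lemma says that a nearly monochromatic source must radiate.

**Lemma 1.** *Let $\omega_m$ be finitely many distinct points of $(0,4)$. Let $\chi_m\in C^1([0,T];Y)$ and $\chi=\sum_m\chi_m$. Then, uniformly in $T$,*
$$
\sum_m\|\chi_m\|_{L^2}\lesssim\Big\|\int_0^Te^{itH}P_c\chi(t)\,dt\Big\|+\sum_m\big(\|\dot\chi_m+i\omega_m\chi_m\|_{L^2}+\|\chi_m\|_{L^\infty}\big).
$$

*Proof.* Put $\hat\chi(\tau)=\int_0^Te^{it\tau}\chi(t)\,dt$. Choose disjoint compact intervals $O_m\subset(0,4)$ centered at the $\omega_m$. Integration by parts gives
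$$
i(\tau-\omega_m)\hat\chi_m=\big[e^{it\tau}\chi_m\big]_0^T-(\dot\chi_m+i\omega_m\chi_m)^\wedge .
$$
Hence the last sum in the statement controls each $\|\hat\chi_m\|_{L^2(\mathbb R\setminus O_m)}$.

By the spectral theorem and (L2),
$$
\Big\|\int_0^Te^{itH}P_c\chi\,dt\Big\|^2=\int_0^4(\varrho\hat\chi,\hat\chi)\,d\tau\gtrsim\sum_m\|\hat\chi\|^2_{L^2(O_m)} .
$$
On $O_m$ write $\hat\chi_m=\hat\chi-\sum_{m'\ne m}\hat\chi_{m'}$, and apply Plancherel's theorem. ∎

## 3. The profile

Let $\mathcal M=\{m\in\mathbb Z^N:\sum m_j=1\}$, $|m|=\sum|m_j|$ and $\omega_m=\sum m_je_j$. Write $\mathbf 1_j$ for the unit vectors. For $K\ge1$ define
$$
\mathcal M_K=\{m\in\mathcal M:\ |m_j|>K\text{ for at most two }j\},\qquad
\mathcal R=\{m\in\mathcal M_K:\ \omega_m\in(0,4)\}.
$$
If $m_j,m_l$ are the two entries of $m\in\mathcal M_K$ of largest modulus, then $m_j+m_l=O(K)$ and $\omega_m=m_j(e_j-e_l)+O(K)$. Thus, locally uniformly in $V$,
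$$
|\omega_m|\ge c|m|-C\qquad(m\in\mathcal M_K). \tag{3.1}
$$
In particular $\mathcal R$ is finite. We assume $V\in\mathcal V$ and:

**(N$_K$)** For $m\in\mathcal M_K$, $\omega_m\notin\{0,4\}$. If $m,m'\in\mathcal M_K$ and $\omega_m=\omega_{m'}\in\operatorname{spec}H$, then $m=m'$.

By (3.1) this is an open condition, and under it $\mathcal R$ is locally constant. For $N=2$ we have $\mathcal M_K=\mathcal M$, and (N$_K$) is exactly (1.2).

**Lemma 2.** *For all small $b$ and all $m\in\mathcal M_K$, the following rules define bounded real operators $S_m,A_m$ on $X$.*

1. *If $\omega_m\notin\operatorname{spec}H$, then $S_m=(H-\omega_m)^{-1}$ and $A_m=0$.*
2. *If $m=\mathbf 1_j$, then $S_m$ is the reduced resolvent at $e_j$ and $A_m=(\cdot,\phi_j)\phi_j$.*
3. *If $m\in\mathcal R$, then $f\mapsto(S_mf,A_mf)$ is the inverse of the bijection $X\times Y\to X$, $(v,a)\mapsto(H-\omega_m)v+a$.*

*They satisfy $(H-\omega_m)S_m=1-A_m$ and $\|S_m\|\lesssim|m|^{-1}$. Locally, they depend smoothly on $V$.*

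*Proof.* We have $e^{b|n|}He^{-b|n|}=H+O(b)$ in operator norm. In case 1, (3.1) gives $\operatorname{dist}(\omega_m,\operatorname{spec}H)\gtrsim|m|$, so a Neumann series applies. In case 2, both operators are Cauchy integrals of the resolvent over a small circle around $e_j$, where the same argument applies.

In case 3, let $k(\cdot,l)$ solve $(H-\omega_m)k=0$ with $k(l,l)=0$ and $k(l-1,l)=-1$. By (L2) and constancy of the Wronskian, $k$ is uniformly bounded. For $f\in X$ put
$$
v(n)=\sum_{l>n}k(n,l)f(l)\qquad(n\ge1).
$$
Then $(H-\omega_m)v=f$ at all $n\ge2$. Define $v$ for $n\le0$ in the same way from the left, so that the equation holds at all $n\le-1$. Young's inequality gives $\|v\|_X\lesssim\|f\|_X$. This proves surjectivity.

If $v\in X$ and $(H-\omega_m)v\in Y$, then $v$ is a decaying homogeneous solution on each of the half-lines $n\ge1$ and $n\le0$. Its Wronskian with every solution vanishes there, so $v=0$. This proves injectivity.

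Smoothness follows from smoothness of operator inversion. ∎

We use indices $\gamma=(\mu,\nu)\in\mathbb N_0^N\times\mathbb N_0^N$ with $|\mu|-|\nu|=1$, and write
$$
z^\gamma=z^\mu\bar z^\nu,\qquad m(\gamma)=\mu-\nu,\qquad|\gamma|=|\mu|+|\nu|.
$$
For a series $F=\sum F_\gamma z^\gamma$, let $F^{[m]}$ be the part with $m(\gamma)=m$. It equals $z^m$ times a power series in $I$, where $z^m=z^{m_+}\bar z^{m_-}$ and $m_\pm$ are the positive and negative parts of $m$.

**Proposition 3.** *There are convergent series with real coefficients*
$$
\Phi=\sum_j z_j\phi_j+\Psi\in X,\qquad \varpi_j=e_j+\sigma_j(I),\qquad a_m=z^m\alpha_m(I)\in Y\quad(m\in\mathcal R),
$$
*with $\Psi,a_m=O(|z|^7)$ and $\sigma=O(|z|^6)$, such that for $v(z)=-i(\varpi_jz_j)_j$,*
$$
H\Phi+g(\Phi)-iD\Phi\,v=\sum_{m\in\mathcal R}a_m+\mathcal E,\qquad
\|\mathcal E\|_X\lesssim\sum_{|J|=3}\ \prod_{j\in J}|z_j|^{K+1}. \tag{3.2}
$$
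*Here $J$ runs over the three-element subsets of $\{1,\dots,N\}$. In particular $\mathcal E=0$ if $N\le2$.*

*Proof.* Consider series $\Psi$ with real coefficients in $X$, supported on $m(\gamma)\in\mathcal M_K$ and $|\gamma|\ge7$. Use the norm $\|\Psi\|_r=\sum\|\Psi_\gamma\|_Xr^{|\gamma|}$, which is submultiplicative. Given $\Psi$, define $\sigma_j$ and $F$ by
$$
z_j\sigma_j=\big(g(\Phi)^{[\mathbf 1_j]},\phi_j\big),\qquad F^{[m]}=g(\Phi)^{[m]}-(m\cdot\sigma)\Phi^{[m]}. \tag{3.3}
$$
We solve $\Psi^{[m]}=-S_mF^{[m]}$ for all $m\in\mathcal M_K$.

On the ball $\|\Psi\|_r\le r$ we have $\|g(\Phi)\|_r\lesssim r^7$ and $\|\sigma\|_r\lesssim r^6$, with Lipschitz constants $O(r^6)$ and $O(r^5)$ respectively. The bound $\|S_m\|\lesssim|m|^{-1}$ absorbs the factor $m$ in (3.3). So for small $r$ the map is a contraction of this ball.

At the fixed point put $a_m=A_mF^{[m]}$. For $m=\mathbf 1_j$ we have $\Psi^{[m]}\perp\phi_j$, so (3.3) gives $a_m=0$. Hence $a_m=0$ unless $m\in\mathcal R$, and
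$$
(H-\omega_m)\Phi^{[m]}+F^{[m]}=a_m\qquad(m\in\mathcal M_K). \tag{3.4}
$$
Since $iD\Phi^{[m]}v=(m\cdot\varpi)\Phi^{[m]}$, summation gives (3.2) with $\mathcal E=\sum_{m\notin\mathcal M_K}g(\Phi)^{[m]}$. Each monomial of this absolutely convergent series has degree at least $K+1$ in each of three different variables. This gives the bound. ∎

Set $a=(a_m)_{m\in\mathcal R}$ and, for a small ball $B$,
$$
\mathcal Z=\{z\in B:\ a(z)=0\}.
$$

If $m\in\mathcal R$ has minimal $|m|$, then $\alpha_m(0)=A_mG$, where $G$ is the coefficient of $z^m$ in $g(\Phi)$. So $\alpha_m(0)\ne0$ says that $G$ is not orthogonal to all solutions of $H\psi=\omega_m\psi$. This is the usual FGR, in the form of [CM2]. When $N=2$ it forces $\mathcal Z$ to be the two axes, and (R2) becomes the conclusion of [M2].

We need nondegeneracy only for triples, and at any order:

**(F$_K$)** Every three-element set $J\subset\{1,\dots,N\}$ contains the support of some $m\in\mathcal R$ with $\max_j|m_j|\le K$ and $\alpha_m(0)\ne0$.

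**Theorem 4.** *If $V\in\mathcal V$ satisfies* (N$_K$) *and* (F$_K$) *for some $K$, then $V$ has the resolution property with the above $\Phi,\varpi,\mathcal Z$.*

Condition (F$_K$) is empty for $N\le2$, so Theorem 4 contains Theorem A.

## 4. Proof of Theorem 4

By (F$_K$), near $0$ we have $\prod_{j\in J}|z_j|^K\lesssim|a(z)|$ for every triple $J$. Therefore
$$
\|\mathcal E(z)\|_X\lesssim|z|^3|a(z)|. \tag{4.1}
$$
These two bounds and (3.2) give (R1). Here we also use that $|a|$ depends only on $I$, and that every $m\in\mathcal R$ has at least two nonzero entries.

We prove (R2). Let $\varepsilon=\|u(0)\|$ be small.

**Step 1: equations.** The map $z\mapsto((\Phi(z),\phi_j))_j=z+O(|z|^7)$ is a local diffeomorphism. Hence we can write
$$
u=\Phi(z)+\eta,\qquad \eta=P_c\eta,
$$
with $z,\eta$ of class $C^1$ in time. Mass conservation gives $|z|+\|\eta\|\lesssim\varepsilon$ for all $t$.

Put $y=\dot z-v(z)$ and $\mathcal N=g(\Phi+\eta)-g(\Phi)-g(\eta)$. By (3.2),
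$$
i\dot\eta+iD\Phi\,y=H\eta+\sum_m a_m+g(\eta)+\mathcal E+\mathcal N. \tag{4.2}
$$
Pointwise $|\mathcal N|\lesssim\varepsilon^5|\Phi||\eta|$, so $\|\mathcal N\|_{\ell^{2,2}}\lesssim\varepsilon^6\|\eta\|_{\ell^{2,-2}}$. Pairing (4.2) with the $\phi_j$ and using (4.1) gives
$$
|y|\lesssim|a|+\varepsilon^6\|\eta\|_{\ell^{2,-2}}. \tag{4.3}
$$
Next, $P_cD\Phi=P_cD\Psi$ and $Da_m$ are $O(\varepsilon^6)$, and $\dot a_m=-i(m\cdot\varpi)a_m+Da_m\,y$. Consequently
$$
i\dot\eta=H\eta+P_c\Big(\sum_ma_m+g(\eta)+f\Big), \tag{4.4}
$$
where
$$
\|f\|_{\ell^{2,2}}+\sum_m|\dot a_m+i\omega_ma_m|\lesssim\varepsilon\big(|a|+\|\eta\|_{\ell^{2,-2}}\big). \tag{4.5}
$$

**Step 2: global bounds.** Let $\mathsf A=\|a\|_{L^2(0,T)}$ and $\mathsf B=\|\eta\|_{\mathcal S(0,T)}$. We have
$$
\|g(\eta)\|_{L^1\ell^2}\lesssim\|\eta\|_{L^6\ell^\infty}^6\|\eta\|_{L^\infty\ell^2}\lesssim\mathsf B^7 .
$$
So (L3) gives
$$
\mathsf B\lesssim\varepsilon+\mathsf A+\varepsilon\mathsf B+\mathsf B^7 .
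$$
Duhamel's formula for (4.4) reads
$$
\int_0^Te^{itH}P_c\sum_ma_m\,dt=i\big(e^{iTH}\eta(T)-\eta(0)\big)-\int_0^Te^{itH}P_c\big(g(\eta)+f\big)\,dt .
$$
The first term on the right is $O(\varepsilon)$ by mass conservation. Lemma 1, (L3) and (4.5) therefore give
$$
\mathsf A\lesssim\varepsilon+\varepsilon(\mathsf A+\mathsf B)+\mathsf B^7 .
$$
Together these yield $\mathsf A+\mathsf B\lesssim\varepsilon+\mathsf B^7$. By continuity in $T$, we get $\mathsf A+\mathsf B\lesssim\varepsilon$ on $[0,\infty)$.

**Step 3: scattering.** Applying (L3) to the Duhamel integral over late time intervals shows that $e^{itH}\eta(t)$ is Cauchy in $\ell^2$. By (L2),
$$
\eta(t)=e^{it\Delta}\eta_++o(1),\qquad\|\eta_+\|\lesssim\varepsilon.
$$
In particular $\eta(t)\to0$ weakly and in $\ell^\infty$. The function $a(z(t))$ is square integrable with bounded derivative, so it tends to $0$. Thus every limit point of $z(t)$ lies in $\mathcal Z$, and $y\to0$ by (4.3).

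**Step 4: the amplitudes converge.** Since $\Phi(z(t))$ stays in a compact subset of $\ell^2$, the cross terms in $M(u)$ and $E(u)$ tend to zero. Hence
$$
M(\Phi(z(t)))\to M_\infty:=M(u)-\|\eta_+\|^2,\qquad
E(\Phi(z(t)))\to E_\infty:=E(u)-(-\Delta\eta_+,\eta_+).
$$
Let $\bar M(I)$ and $\bar E(I)$ be the averages over $\theta$ of $M(\Phi(e^{i\theta}z))$ and $E(\Phi(e^{i\theta}z))$. They are analytic in $I$, with
$$
\bar M=\sum_jI_j+O(|I|^2),\qquad\bar E=\sum_je_jI_j+O(|I|^2).
$$

A point $w\in\mathcal Z$ has at most two nonzero coordinates, and $\varpi_j\ne\varpi_l$ for $j\neq l$. So the common phase rotation and the flow $e^{-it\varpi}$ together act transitively on the torus $\{e^{i\theta}w\}$. Both preserve $M\circ\Phi$ and $E\circ\Phi$ there, by gauge invariance and (R1). Thus every limit point $I_*$ of $I(z(t))$ satisfies
$$
(\bar M,\bar E)(I_*)=(M_\infty,E_\infty).
$$
Since the $e_j$ are distinct, $(\bar M,\bar E)$ is injective near $0$ on each coordinate axis and each coordinate two-plane. The limit set of $I(z(t))$ is therefore finite. It is also connected, so it is a single point. Hence $|z_j(t)|\to\rho_j$, with $\rho\in\mathcal Z$ and $|\rho|\lesssim\varepsilon$.

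If $\rho_j>0$, write $z_j=|z_j|e^{-i\theta_j}$ for large $t$. Then $\dot\theta_j=\varpi_j(I)+O(|y|/|z_j|)\to\varpi_j(I(\rho))$. If $\rho_j=0$, take $\theta_j=t\varpi_j(I(\rho))$. This proves (R2). ∎

## 5. Genericity

Call a nonempty open set $U\subset\mathcal V$ a *$K$-chart* if the following hold on it: $N$ and $\mathcal R$ are constant, (N$_K$) holds, and the $\phi_j$ and the operators of Lemma 2 depend smoothly on $V$. Every potential satisfying (N$_K$) lies in a $K$-chart.

Let $G_\gamma,F_\gamma,a_\gamma$ be the coefficients of $z^\gamma$ in $g(\Phi)$, $F$ and $a_{m(\gamma)}$. Let $\sigma_\ell=(\sigma_{j,\ell})_j$ be the coefficient of $I^\ell$ in $\sigma$. For $|\gamma|\le K$ and $m=m(\gamma)$, equations (3.3) and (3.4) read
$$
(H-\omega_m)\Phi_\gamma+F_\gamma=a_\gamma,\qquad
F_\gamma=G_\gamma-\sum_{\ell\ne0}(m\cdot\sigma_\ell)\Phi_{\gamma-(\ell,\ell)}, \tag{5.1}
$$
$$
G_\gamma={\sum}^{\gamma}\beta_k\Phi_{\gamma_0}\cdots\Phi_{\gamma_{2k}},\qquad
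\sigma_{j,\ell}=(G_{(\mathbf 1_j+\ell,\ell)},\phi_j). \tag{5.2}
$$
Here $\sum^\gamma$ runs over $k\ge p$ and all factorizations $z^\gamma=z^{\gamma_0}\cdots z^{\gamma_k}\,\overline{z^{\gamma_{k+1}}\cdots z^{\gamma_{2k}}}$. Thus $F_\gamma$ involves only coefficients of $\Phi$ of lower degree. By induction, all these coefficients are smooth on a $K$-chart.

**Proposition 5.** *Let $U$ be a $K$-chart and $m_*\in\mathcal R$. Let $|m_*|\le d\le K$ with $d\equiv1\pmod{2p}$. Regard*
$$
a^{\rm top}=(a_\gamma)_{m(\gamma)=m_*,\,|\gamma|=d},\qquad a^{\rm low}=(a_\gamma)_{m(\gamma)=m_*,\,|\gamma|<d}
$$
*as functions of $V$, each $a_\gamma$ taking values in $\mathbb R^2$. Then there is $V\in U$ at which $Da^{\rm top}$, restricted to $\ker Da^{\rm low}$, is surjective.*

The proof occupies §5.1–5.3.

### 5.1 Choice of the potential

For $m\in\mathcal M$ with $|m|\le d$, let $\zeta_m$ solve $\zeta+\zeta^{-1}=2-\omega_m$. Take the root in $(-1,1)$ if $m\notin\mathcal R$, and the root with positive imaginary part if $m\in\mathcal R$. Put
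$$
\lambda_j=\zeta_{\mathbf 1_j},\qquad\lambda^\gamma=\prod_j\lambda_j^{\mu_j+\nu_j},\qquad
\Lambda_\gamma(x)=x+x^{-1}-\sum_jm_j(\gamma)(\lambda_j+\lambda_j^{-1}).
$$
Then $(-\Delta-\omega_{m(\gamma)})x^n=-\Lambda_\gamma(x)x^n$, and $\Lambda_\gamma$ has the two simple zeros $\zeta_{m(\gamma)}^{\pm1}$. If $V$ is supported in $[-L,L]$ with $L\ge1$, then $\phi_j(n)=c_j\lambda_j^n$ for $n>L$, with $c_j\ne0$.

**Lemma 6.** *Let $U'\subset\mathcal V$ be nonempty and open, with $N$ constant. The eigenvalue vectors $e=(e_1,\dots,e_N)$ of the finitely supported $V\in U'$ contain a ball of $\mathbb R^N$.*

*Proof.* Start from a finitely supported $V\in U'$, and recall that $\partial e_j/\partial V(n)=\phi_j(n)^2$. Slightly raising $V$ at one site to the right of its support strictly raises every $e_j$. So we may assume $e_j+e_l\ne4$ for $j\neq l$, which means that the $\lambda_j^2$ are distinct. The matrix $(c_j^2\lambda_j^{2n})$, with $1\le j\le N$ and $L<n\le L+N$, is then an invertible Vandermonde matrix up to nonzero factors. Apply the inverse function theorem. ∎

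Let $Q_\gamma$ be the finite set of nonempty products $\zeta_{m^1}\cdots\zeta_{m^r}$ such that $m^l\notin\mathcal R$ and $\sum_l|m^l_j|\le\mu_j+\nu_j$ for every $j$. Its elements are real and have modulus less than $1$. We take $b$ so small that $e^b|q|<1$ for all of them, for all $|\gamma|\le d$.

Define rational functions of $(\lambda,s)$ recursively. Put $f_\gamma=1$ if $|\gamma|=1$, and
$$
f_\gamma=\frac{\sum^\gamma\beta_kf_{\gamma_0}\cdots f_{\gamma_{2k}}}{\Lambda_\gamma(\lambda^\gamma)}\qquad(|\gamma|>1),
$$
$$
\Theta_\gamma=f_\gamma+{\sum}^\gamma\beta_k\sum_{l=0}^{2k}h_{\gamma_l}\prod_{l'\ne l}f_{\gamma_{l'}},\qquad
h_\gamma=\frac{\Theta_\gamma}{\Lambda_\gamma(s\lambda^\gamma)}. \tag{5.3}
$$
Call $\gamma_*$ a *top index* if $m(\gamma_*)=m_*$ and $|\gamma_*|=d$. Associate with it the **nonreal** number
$$
s_*=(\lambda^{\gamma_*}\zeta_{m_*})^{-1}.
$$

**Lemma 7.** *For almost every $e$ in the ball given by Lemma 6 for $U$, the following hold for every top index $\gamma_*$.*

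*(a) The $\zeta_m$ with $|m|\le d$ are multiplicatively independent. In particular $\Lambda_\gamma(\lambda^\gamma)\ne0$ for $1<|\gamma|\le d$.*

*(b) If $|\gamma|\le d$, $q\in Q_\gamma$ and $\Lambda_\gamma(s_*q)=0$, then $\gamma=\gamma_*$ and $q=\lambda^{\gamma_*}$.*

*(c) $\Theta_{\gamma_*}(\lambda,s_*)\ne0$.*

*Proof.* (a) There are countably many possible relations, each analytic in $e$. So it suffices to show that a relation $\prod\zeta_m^{k_m}=1$ holding on the whole ball is trivial. Choose $e$ such that all the numbers $\omega_m$ and $\omega_m-4$ are distinct. Logarithmic differentiation along $e+t(1,\dots,1)$ gives
$$
\sum_m\pm k_m\big[(\omega_m+t)(\omega_m+t-4)\big]^{-1/2}=0 .
$$
Continue this identity to $\operatorname{Im}t>0$ and let $t\to-\omega_m$. Only one term can be unbounded, so $k_m=0$.

(b) The equation means $q=\lambda^{\gamma_*}\zeta_{m_*}\zeta_{m(\gamma)}^{\pm1}$. The factor $\zeta_{m_*}$ does not occur in $q$, so (a) gives $m(\gamma)=m_*$ and $q=\lambda^{\gamma_*}$. By the definition of $Q_\gamma$, it follows that $\mu_*+\nu_*\le\mu+\nu$ componentwise. Since $|\gamma|\le d$, equality holds. Together with $m(\gamma)=m_*$, this gives $\gamma=\gamma_*$.

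(c) Treat $\lambda$ and $\zeta$ as independent variables and substitute $s=(\lambda^{\gamma_*}\zeta)^{-1}$. Expanding (5.3) writes $\Theta_{\gamma_*}$ as a finite sum of terms
$$
\frac{\beta_{k_1}\cdots\beta_{k_r}}{\text{a product of } r\text{ denominators}},\qquad k_1+\dots+k_r=\frac{d-1}2 .
$$
Indeed, by induction, a term of $f$ or $\Theta$ has as many denominators as factors $\beta_k$, and a term of $h$ has one more. Each denominator is either $\Lambda_\gamma(\lambda^\gamma)$ with $|\gamma|\ge3$, or $\Lambda_\gamma(s\lambda^\gamma)$ with $|\gamma|\le d-2$.

Evaluate at the auxiliary point $\lambda_1=\dots=\lambda_N=\zeta=e^{-\kappa}$, with $\kappa>0$. There $s=e^{(d+1)\kappa}$, and each denominator equals
$$
2\cosh(n\kappa)-2\cosh\kappa\sim(n^2-1)\kappa^2\qquad(\kappa\to0)
$$
for some integer $n\ge3$. So the terms with the largest $r$ dominate as $\kappa\to0$. These have $r=(d-1)/2p$ and all $k_l=p$. Such terms exist, because one can repeatedly split off $2p$ factors of degree one. They all have the sign of $\beta_p^r$. Hence $\Theta_{\gamma_*}\ne0$ at this point for small $\kappa$.

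Multiply $\Theta_{\gamma_*}$ by all its denominators to get a real Laurent polynomial $P(\lambda,\zeta)$, nonzero at the auxiliary point. Modulo the relation
$$
\zeta+\zeta^{-1}=\sum_jm_{*j}(\lambda_j+\lambda_j^{-1}),
$$
we have $P=P_0(\lambda)+P_1(\lambda)\zeta$ with real Laurent polynomials $P_0,P_1$. The auxiliary point satisfies this relation, because $\sum_j m_{*j}=1$. Hence $(P_0,P_1)\not\equiv0$, and so $(P_0,P_1)\ne0$ at almost every real $\lambda$. Since $\zeta_{m_*}$ satisfies the relation and is nonreal, $P(\lambda,\zeta_{m_*})\ne0$ there. By (a) and (b), no denominator vanishes. ∎

Fix a potential $V\in U$, supported in $[-L,L]$ with $L\ge1$, whose eigenvalues satisfy Lemma 7. Put $c^\gamma=\prod_jc_j^{\mu_j+\nu_j}\neq0$.

### 5.2 Tails of the coefficients

We claim that for $|\gamma|\le d$ there are polynomials $P_{\gamma,q}$ such that
$$
\Phi_\gamma(n)=\sum_{q\in Q_\gamma}P_{\gamma,q}(n)q^n\quad(n>L),\qquad P_{\gamma,\lambda^\gamma}=c^\gamma f_\gamma. \tag{5.4}
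$$
We use two consequences of the definition of $Q_\gamma$ and Lemma 7(a).

* In each term of $\sum^\gamma$ we have $Q_{\gamma_0}\cdots Q_{\gamma_{2k}}\subset Q_\gamma$. Such a product equals $\lambda^\gamma$ only if its factors are the $\lambda^{\gamma_l}$.
* For $\ell\ne0$ we have $Q_{\gamma-(\ell,\ell)}\subset Q_\gamma\setminus\{\lambda^\gamma\}$.

The claim holds for $|\gamma|=1$. Let $|\gamma|>1$. By induction $F_\gamma$ has a tail of the stated form, in which the coefficient of $(\lambda^\gamma)^n$ is $c^\gamma\Lambda_\gamma(\lambda^\gamma)f_\gamma$.

For $n>L$, (5.1) is a recurrence with constant coefficients. It has a particular solution of the form (5.4). The difference from $\Phi_\gamma$ is a decaying homogeneous solution. That difference is zero if $m(\gamma)\in\mathcal R$. Otherwise it is a multiple of $\zeta_{m(\gamma)}^n$, and $\zeta_{m(\gamma)}\in Q_\gamma\setminus\{\lambda^\gamma\}$. This proves (5.4).

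### 5.3 Variation by a geometric tail

Fix a top index $\gamma_*$. For $0<s<1$, let a prime denote the derivative with respect to $V$ in the direction
$$
W_s(n)=s^n1_{n>L}.
$$
Identities in $s$ are understood outside a finite set.

Call a rational function of $s$ *regular* if it has no pole at $s_*$. Vector-valued rational functions take values in a finite-dimensional subspace of $X$. Say that a family of sequences has *type $\gamma$* if it can be written as
$$
R(s)+1_{n>L}\sum_{q\in Q_\gamma}P_q(n,s)(sq)^n,
$$
where $R$ is regular and each $P_q$ is a polynomial in $n$ with regular coefficients. We call $P_{\lambda^\gamma}$ the *leading coefficient* of the representation.

The pairing of such a family with a product of coefficients of $\Phi$ is regular. Indeed, by (5.4) it only involves sums $\sum_{n>L}n^k(sq\tilde q)^n$ with $q,\tilde q$ real, and their poles are real.

Differentiating (5.1) gives, with $m=m(\gamma)$,
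$$
(H-\omega_m)\Phi'_\gamma+\tilde F_\gamma=a'_\gamma,\qquad\tilde F_\gamma=F'_\gamma+(W_s-\omega'_m)\Phi_\gamma. \tag{5.5}
$$

**Claim.** *Let $|\gamma|\le d$. Then $\tilde F_\gamma$ has type $\gamma$ with leading coefficient $c^\gamma\Theta_\gamma$. If $\gamma\ne\gamma_*$, then $a'_\gamma$ is regular and $\Phi'_\gamma$ has type $\gamma$ with leading coefficient $c^\gamma h_\gamma$.*

We use induction on $|\gamma|$, noting that $F_\gamma=0$ when $|\gamma|=1$.

The scalar $\omega'_m=\sum m_j(W_s\phi_j,\phi_j)$ is regular. So are the $\sigma'_\ell$ occurring in $F'_\gamma$, by (5.2), the induction hypothesis and the remark on pairings. The terms containing these scalars go into $R(s)$.

The other terms of $\tilde F_\gamma$ have type $\gamma$, by the product rule, (5.4) and the two facts listed in §5.2. Only $W_s\Phi_\gamma$ and $G'_\gamma$ contribute to the leading coefficient. By (5.3) their contribution is $c^\gamma\Theta_\gamma$. This proves the first assertion.

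The operator $x^{-n}(-\Delta-\omega_m)x^n$ acts triangularly on polynomials in $n$. Its entries are Laurent polynomials in $x$, and its diagonal is $-\Lambda_\gamma(x)$. So we can cancel the geometric tail of $\tilde F_\gamma$ by
$$
w=1_{n>L}\sum_{q\in Q_\gamma}\tilde P_q(n,s)(sq)^n,\qquad\tilde P_{\lambda^\gamma}=c^\gamma h_\gamma .
$$
The remainder $\tilde R=(H-\omega_m)w+\tilde F_\gamma$ is a vector-valued rational function, since the cutoff contributes only at $n=L$ and $n=L+1$. Equation (5.5) becomes
$$
(H-\omega_m)(\Phi'_\gamma-w)+\tilde R=a'_\gamma .
$$
By Lemma 2,
$$
a'_\gamma=A_m\tilde R,\qquad \Phi'_\gamma=w-S_m\tilde R,
$$
with the additional term $(\Phi'_\gamma-w,\phi_j)\phi_j$ in the second formula when $m=\mathbf 1_j$. In that case, differentiating the normalization gives $(\Phi'_\gamma,\phi_j)=0$ if $|\gamma|=1$, and $(\Phi'_\gamma,\phi_j)=-(\Phi_\gamma,\phi'_j)$ otherwise.

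If $\gamma\ne\gamma_*$, Lemma 7(b) shows that every $\tilde P_q$ has regular coefficients. Hence $\tilde R$ and the additional term are regular. The Claim follows.

Now take $\gamma=\gamma_*$ and put $x=s\lambda^{\gamma_*}$. By Lemma 7(b), only the term $q=\lambda^{\gamma_*}$ of $w$ can fail to be regular. We have
$$
(H-\omega_{m_*})(x^n1_{n>L})=-\Lambda_{\gamma_*}(x)\,x^n1_{n>L}+x^L(\delta_{L+1}-x\delta_L).
$$
Therefore
$$
a'_{\gamma_*}=\frac{c^{\gamma_*}\,\Theta_{\gamma_*}(\lambda,s)\,x^L}{\Lambda_{\gamma_*}(x)}\,A_{m_*}(\delta_{L+1}-x\delta_L)+\text{regular}. \tag{5.6}
$$
By Lemma 7(c), this has a simple pole at $s_*$. Its residue is a nonzero multiple of
$$
A_{m_*}\delta_{L+1}-\zeta_{m_*}^{-1}A_{m_*}\delta_L. \tag{5.7}
$$
The real vectors $A_{m_*}\delta_L$ and $A_{m_*}\delta_{L+1}$ are linearly independent. Indeed, $(A_{m_*}f,\psi)=(f,\psi)$ for every solution of $H\psi=\omega_{m_*}\psi$, and $\psi(L),\psi(L+1)$ can be prescribed freely. Since $\zeta_{m_*}$ is nonreal, no nonzero real linear functional annihilates (5.7).

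*End of the proof of Proposition 5.* Suppose surjectivity fails at $V$. Then there are real linear functionals $\xi_\gamma$, not all zero on the top indices, such that
$$
\sum_{m(\gamma)=m_*,\ |\gamma|\le d}\xi_\gamma\circ Da_\gamma=0 .
$$
Apply this to $W_s$ to obtain an identity of rational functions. Choose a top index $\gamma_*$ with $\xi_{\gamma_*}\ne0$. By (5.6) its term has a pole at $s_*$. By the Claim all other terms are regular there. This is a contradiction. ∎

### 5.4 Proof of Theorem B

For a resonant pair, $\alpha_m(0)$ may vanish for every $V$, for example when $|m|<7$. We handle this with a lemma about jets.

**Lemma 8.** *In the space of polynomial maps $F:\mathbb R^2\to\mathbb R^2$ of degree at most $k$, the set*
$$
\mathcal B=\Big\{F:\ \liminf_{I\to0}|F(I)|/|I|^k=0\Big\}
$$
*is semialgebraic. For each $F_0$ of degree less than $k$, the homogeneous maps $P$ of degree $k$ with $F_0+P\in\mathcal B$ form a set with empty interior.*

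*Proof.* The first assertion follows from the Tarski–Seidenberg theorem. The semialgebraic set
$$
\Sigma=\{(t,\vartheta,t^{-k}F_0(t\vartheta)):\ 0<t<1,\ \vartheta\in S^1\}
$$
has dimension $2$. A semialgebraic set satisfies $\dim(\overline\Sigma\setminus\Sigma)<\dim\Sigma$ [BCR, §2.8]. So $\Sigma_0=\overline\Sigma\cap\{t=0\}$ has dimension at most $1$.

If $F_0+P\in\mathcal B$, then $(0,\vartheta,-P(\vartheta))\in\Sigma_0$ for some $\vartheta$. Each point of $\Sigma_0$ imposes two independent affine conditions on $P$. Hence these $P$ lie in a semialgebraic set of codimension at least $1$. ∎

It suffices to show that every nonempty open $U\subset\ell^{1,1}$ has a nonempty open subset on which the conclusion of Theorem B holds. By (L1) and Lemma 6, there is $V_0\in U\cap\mathcal V$ such that $1,e_1,\dots,e_N$ are rationally independent. Then (N$_K$) holds at $V_0$ for every $K$. We make finitely many choices at $V_0$.

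* For each triple $j<k<l$, consider
$$
m=\mathbf 1_j+pn_1(\mathbf 1_j-\mathbf 1_k)+pn_2(\mathbf 1_l-\mathbf 1_k),\qquad n_1,n_2\in\mathbb N .
$$
The numbers $\omega_m=e_j-pn_1(e_k-e_j)+pn_2(e_l-e_k)$ are dense in $\mathbb R$. Choose one in $(0,4)$, and put $d=|m|=1+2p(n_1+n_2)$.
* For each resonant pair, choose $m$ supported in it with $\omega_m\in(0,4)$. Choose $d\ge|m|$ with $d\equiv1\pmod{2p}$.

Let $K$ be at least as large as all these $d$. Shrink $U$ to a $K$-chart around $V_0$. The set of resonant pairs is constant on it. We now shrink $U$ finitely many more times.

*Triples.* Here $a^{\rm top}=\alpha_m(0)$. By Proposition 5 it is not identically zero on any nonempty open subset of $U$. So we can shrink $U$ until (F$_K$) holds throughout.

*Resonant pairs.* Let $\mathcal J(V)$ be the Taylor polynomial of degree $k=(d-|m|)/2$ of $\alpha_m$, restricted to the two variables $I_j,I_l$ of the pair. Its coefficients of degree $k$ are components of $a^{\rm top}$, and its other coefficients are components of $a^{\rm low}$.

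We show that $\mathcal J^{-1}(\mathcal B)$ has empty interior. Any nonempty open subset of $U$ contains a smaller one on which $Da^{\rm low}$ has constant rank. Apply Proposition 5 there. Near the resulting potential, the level set of $a^{\rm low}$ is a submanifold with tangent space $\ker Da^{\rm low}$, and $a^{\rm top}$ is a submersion on it. So the degree $k$ part of $\mathcal J$ ranges over an open set while the lower part stays fixed. By Lemma 8, some of these values of $\mathcal J$ lie outside $\mathcal B$.

Since $\mathcal B$ is semialgebraic, $\mathcal J^{-1}(\mathcal B)$ is a finite union of locally closed sets. Having empty interior, it is nowhere dense. Shrink $U$ to avoid it. For each $V\in U$, Taylor's theorem then gives $|\alpha_m(I)|\gtrsim|I|^k$ near $0$ in the plane of the pair. Hence $a_m(z)\ne0$ for small $z$ in that plane with $z_jz_l\ne0$.

*Conclusion.* Theorem 4 applies to every $V$ in the final set $U$. For a small enough ball $B$, the set $\mathcal Z$ meets the plane of a resonant pair only in the axes. On the plane of a nonresonant pair every $a_m$ vanishes, because no $m\in\mathcal R$ is supported in that pair. Together with (R1), this identifies $\mathcal Z$. ∎

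## 6. Proof of Proposition D

For a large integer $L$, take the even potential
$$
V=-\tfrac{15}4\delta_0-\frac{\delta_L+\delta_{-L}}{L-1/4}.
$$

**Spectrum.** Since $V\le0$, there is no spectrum above $4$. If $Hu=4u$, then $w=(-1)^nu$ satisfies $\Delta|w|\ge|V||w|$. If $u$ is bounded, then $|w|$ is bounded and convex, hence constant, and the inequality at $n=0$ gives $u=0$.

At energy $0$, the odd and even solutions are $n$ and $1-\frac{15}8n$ on $0\le n\le L$. Beyond $L$ they are affine, with respective slopes
$$
1-\frac L{L-1/4}<0,\qquad-\frac{15}8\Big(1-\frac{L-8/15}{L-1/4}\Big)<0 .
$$
Both are unbounded, so $V\in\mathcal V$. Each changes sign exactly once on the half-line. By Sturm oscillation theory there are exactly two eigenvalues, with $\phi_1$ even and $\phi_2$ odd.

As $L\to\infty$, $H$ converges in norm to $-\Delta-\frac{15}4\delta_0$. The only eigenvalue of this operator is $-\frac94$, with eigenfunction $4^{-|n|}$. Hence $e_1\to-\frac94$ and $e_2\uparrow0$. For large $L$, (1.2) holds and $\mathcal R$ consists of the single index $m=(-1,2)$, with $\omega_m\to\frac94$.

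**Reduction to one equation.** Let $\psi$ be the even solution of $H\psi=\omega_m\psi$ with $\psi(0)=1$. For even $f$, pairing with the odd and even solutions gives $A_mf=(f,\psi)\delta_0$. Then $S_mf$ is even by uniqueness. So the iteration in Proposition 3 preserves the property that $\Phi^{[m']}$ has parity $(-1)^{m'_2}$ for every $m'$.

Thus $\alpha_m(I)=\alpha(I)\delta_0$ for a real scalar function $\alpha$. Expanding $|\Phi|^6\Phi$ gives
$$
\alpha(I)=6I_1^2(\phi_1^5\phi_2^2,\psi)+12I_1I_2(\phi_1^3\phi_2^4,\psi)+3I_2^2(\phi_1\phi_2^6,\psi)+O(|I|^3).
$$

**Signs.** We have the following limits as $L\to\infty$.

* With positive normalization, $\phi_1$ converges to a multiple of $4^{-|n|}$ in a fixed exponentially weighted space.
* The ratio $\phi_2(n)/\phi_2(1)$ tends to $n$. It is bounded by $|n|e^{\kappa_L|n|}$, where $2\cosh\kappa_L=2-e_2$ and $\kappa_L\to0$.
* The solution $\psi$ is uniformly bounded and converges pointwise to the even sequence $\psi_\infty$ given by
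$$
\psi_\infty(0)=1,\qquad\psi_\infty(1)=-2,\qquad\psi_\infty(n+1)=-\tfrac14\psi_\infty(n)-\psi_\infty(n-1)\quad(n\ge1).
$$

By dominated convergence, after multiplication by positive factors, the coefficients of $I_1^2$ and $I_2^2$ converge to
$$
\Sigma_1=\sum_{n\ge1}4^{-5n}n^2\psi_\infty(n),\qquad\Sigma_2=\sum_{n\ge1}4^{-n}n^6\psi_\infty(n).
$$
Consecutive values $x,y$ of $\psi_\infty$ satisfy $x^2+y^2+xy/4=9/2$, so $|\psi_\infty|<2.14$.

The first term of $\Sigma_1$ is $-2\cdot4^{-5}$, and the rest has modulus below $10\cdot4^{-10}$. So $\Sigma_1<0$.

The first ten terms of $\Sigma_2$, to three decimals, are
$$
-0.5,\ -2,\ 24.205,\ -0.5,\ -32.306,\ 6.385,\ 14.197,\ -4.219,\ -3.473,\ 1.414 .
$$
Their sum exceeds $3.19$. The rest has modulus at most $2.14\sum_{n\ge11}4^{-n}n^6<1.6$. So $\Sigma_2>0$.

Fix a large $L$. Then $\alpha(t,0)<0<\alpha(0,t)$ for all small $t>0$. Hence $\alpha$ vanishes at some point with $I_1,I_2>0$ and $I_1+I_2=t$. This proves Proposition D. ∎

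The resulting solutions stay on compact tori disjoint from the bound states. So the single-bound-state conclusion of [M2] fails if its nondegeneracy hypothesis is simply deleted, while Theorem A still applies.
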